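\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\res}{\restriction}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\ORD}{\operatorname{ORD}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf Coding without Fine Structure or Covering}
\bigskip

We give a short proof of Jensen's Coding Theorem. It uses neither fine
structure nor the Covering Theorem, and it needs no hypothesis about $0^\#$.
The new ingredient is a uniqueness lemma for objects that we call
``certificates.''

\hd{Coding Theorem} (Jensen) Let $\lan M,A\ran$ be a model of ZFC. Some class
forcing $P$, definable over $\lan M,A\ran$, has the following properties
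whenever $G$ is $P$-generic over $\lan M,A\ran$.

(a) $\lan M[G],A,G\ran\models$ ZFC.

(b) For some $R\subseteq\omega$, $M[G]\models V=L[R]$, and $A,G$ are definable
in $M[G]$ from $R$.

(c) If $M\models$ GCH, then $M$ and $M[G]$ have the same cofinalities.

\medskip
The axiom schemes may mention the displayed predicates, and a generic filter
meets every definable dense class. We write ZF$^-$ and ZFC$^-$ for the theories
without Power Set. Limit cardinals are always uncountable.

The original proof is in Beller-Jensen-Welch [82], and Friedman [94]
simplified it. Both use fine structure. Assuming that $0^\#$ does not exist,
Shelah-Stanley [95] gave a proof from Covering, squares and scales, and
Friedman [97] gave one from Covering alone. The latter is the simplest earlier
proof that we know, and the closest to ours. From Jensen we take the general
plan: a string and a restraint at each cardinal, and a diagonal construction
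guided by Skolem hulls. Restraints go back to Jensen-Solovay [70], and ours
resemble those in the usual forcing for $\diamondsuit^+$. From Friedman [94]
and [97] we take coding by collapsed copies, theories as codes, coding delays
and the requirement that restraints be nonstationary.

The hard step in Friedman [97] is to make a limit of conditions sufficiently
generic over a collapsed hull. This calls for auxiliary forcings, and for a
simultaneous induction on two distributivity properties with separate
successor, inaccessible and singular cases. Certificates remove that step, and
they also replace reshaping and the coding structures. What remains is a single
construction (Lemma 7), which is the same for all cardinals.

From the general theory of class forcing we quote the following, together with
Easton's theorem on products, which is stated in the proof of Lemma 1.

\hd{Forcing Theorem} (M.~Stanley, Friedman; see Friedman [00], Chapter 2, and
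Holy-Krapf-Schlicht [18]) Call a definable forcing {\it pretame} if for every
condition $p$ and every definable sequence $\lan D_k\mid k<\kappa\ran$ of dense
classes there are $q\le p$ and a set $\lan d_k\mid k<\kappa\ran$ with each
$d_k\subseteq D_k$ predense below $q$. A pretame forcing has definable forcing
relations, satisfies the truth lemma, and gives
$\lan M[G],A,G\ran\models$ ZFC$^-$. A two-step iteration of pretame
ZFC-preserving forcings is again such a forcing. Its generics are the $G*G'$
for successive generics $G,G'$, and $M[G*G']=M[G][G']$.

\medskip
We begin with the customary preparation of the ground model.

\hd{Lemma 1} (Folklore) Over any $\lan M,A\ran\models$ ZFC there is a definable,
pretame, ZFC-preserving forcing $Q$ with the following property. Each
extension $\lan M[G],A,G\ran$ has a uniformly definable $B\subseteq\ORD$ such
that $H_\gamma=L_\gamma[B]$ for all infinite cardinals $\gamma$, and $M,A,G$ are
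definable from $B$. If $M\models$ GCH, then $M[G]=M$.

\hd{Proof} First force with all sequences of sets of ordinal length, ordered by
end-extension. Descending sequences have lower bounds, and reflection lets us
make dependent choices inside a set. So this forcing is pretame and adds no
sets. It adds a map from $\ORD$ onto $M$.

If GCH fails, force next with the Easton product of the collapses
$\operatorname{Col}(\beth_\alpha^+,\beth_{\alpha+1})$, all computed in $M$. Say
that a product {\it splits at} $\mu$ if it has one factor of size at most $\mu$
and the complementary factor is closed under descending sequences of length at
most $\mu$. By Easton [70], a product that splits at arbitrarily large $\mu$ is
pretame and preserves ZFC, and at each splitting the small factor adds all new
$\mu$-sequences of ordinals. Our product splits at each $\beth_{\alpha+1}$ and
at each regular $\beth_\alpha$.

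Let $\mu$ be an infinite cardinal of the extension. If $\mu=\beth_\alpha^+$,
counting names gives $2^\mu\le|\beth_{\alpha+2}|\le\mu^+$. Otherwise
$\mu=\beth_\alpha$ with $\alpha$ zero or a limit, and counting names gives
$2^\mu\le|\beth_{\alpha+1}|\le\mu^+$. (For singular $\mu$, note that $\mu$
remains a strong limit, so it suffices to count
$\operatorname{cf}(\mu)$-sequences.) Thus GCH holds.

The extension has a definable wellordering. Use it to choose $B_0$ so that
$B_0\cap[\gamma,\gamma^+)$ lists all subsets of $\gamma$ in blocks of length
$\gamma$. Then $H_\gamma=L_\gamma[B_0]$. The canonical wellordering of $L[B_0]$
turns $M,A,G$ into classes of ordinals. Let $B$ be their join with $B_0$.
$\dashv$

\medskip
It now suffices to prove the next theorem and apply it to $B$. The generic for
the iteration is definable from $M$, $A$ and the two successive generics, and
hence from $R$.

\hd{Theorem 2} Suppose that $A\subseteq\ORD$ and that $\A=\lan L[A],\in,A\ran$
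satisfies ZFC and $H_\gamma=L_\gamma[A]$ for all infinite cardinals $\gamma$.
There is a pretame forcing $P$, definable over $\A$ without parameters, which
preserves ZFC and cofinalities. If $G$ is $P$-generic, then $L[A][G]=L[R]$ for a
real $R$ from which $A$ and $G$ are definable.

\hd{Definition of the Forcing P}

The generic will be a sequence of theories at each cardinal. The sequences at
smaller cardinals will tell us how to pass from each theory to the next.

\hd{Definition} (Structures) For $\M=\lan L_\theta[B],\in,B\ran$ with
$B\subseteq\theta$ and $\theta\ge\omega$, write
$\M\|\nu=\lan L_\nu[B],\in,B\cap\nu\ran$. We call $\M$ a {\it structure} of
{\it height} $\theta$ if $\theta=\omega$, or if every element of $\M$ lies in some
$\M\|\nu\models$ ZF$^-$ with $\nu<\theta$. Let $\Hull^\M(\gamma,z)\prec\M$
consist of the elements definable in $\M$ from $z$ and ordinals below $\gamma$.
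If it is all of $\M$ for some $z\in\M$, then $\M$ is $\gamma$-{\it generated}.

\medskip
For each infinite cardinal $\gamma$, $\A\|\gamma$ is a $\gamma$-generated
structure. The transitive collapse of a $\Sigma_1$-elementary submodel of a
structure is a structure. ``Least'' refers to the canonical wellordering.

\hd{Definition} (Letters) Let $\gamma$ be a limit ordinal, $\M$ a structure of
height at least $\gamma$, and $z\in\M$. The set
$$w=\Th^\M(\gamma,z)=\{\lan n,\vec\xi\,\ran\in\gamma^{<\omega}\mid
\M\models\varphi_n(\vec\xi,z)\}$$
is a {\it letter on} $\gamma$; here $\varphi_n$ lists all formulas. Through its
term model, $w$ determines the transitive collapse $\M_w$ of
$\Hull^\M(\gamma,z)$ and the image $z_w$ of $z$.

Let $\delta(w)$ be the least cardinal of $\M_w$ above $\gamma$, or the height of
$\M_w$ if there is none. Let $\tau_w=z_w(\gamma)$ if $z_w$ is a function whose
value at $\gamma$ is a function, and $\tau_w=\emptyset$ otherwise. If $\M$ is
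$\gamma$-generated, let $T_\gamma(\M)=\Th^\M(\gamma,z)$ for the least $z$
witnessing this.

\medskip
Write $x|\delta$ for $x\cap V_\delta$. Thus
$\Th^\M(\gamma,z)|\beta=\Th^\M(\beta,z)$ for limit $\beta\le\gamma$. We shall use
two simple facts about a structure $\M$.

(i) If a letter $w$ belongs to $\M$, so does $\M_w$. Any $\gamma$-generated
structure belonging to $\M$ has cardinality at most $\gamma$ in $\M$.

(ii) Suppose $X\prec_1\M$, $\beta+1\subseteq X$ and $\beta^+\in X$, where
$\beta^+$ is computed in $\M$. Then $\delta=X\cap\beta^+$ is the successor
cardinal of $\beta$ in the collapse of $X$, and each letter $x\in X$ on
$\beta^+$ collapses to $x|\delta$.

For (i), compute term models and satisfaction inside a ZF$^-$ segment of $\M$.
For (ii), note that $X$ contains a map from $\beta$ onto each nonzero ordinal
in $X\cap\beta^+$.

\hd{Definition} (Links) The {\it links} of a sequence $s$ of letters are the
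pair $(\emptyset,s(0))$ and the pairs $(s(\xi),s(\xi+1))$. The latter are its
{\it proper} links.

\hd{Definition} (Successor Coding) A letter $w$ {\it confirms} $(x,y)$ if
$$\tau_w\bigl(x|\delta(w)\bigr)=y|\delta(w).$$
A sequence $s$ of limit length {\it codes} $(x,y)$ if $s(\eta+1)$ confirms
$(x,y)$ for all sufficiently large $\eta$.

\medskip
If the $\delta(s(\eta))$ increase to $\gamma$, then for each $x$ there is at most
one letter $y$ on $\gamma$ such that $s$ codes $(x,y)$.

\hd{Definition} (Limit Coding) Let $\lambda$ be a limit cardinal, of the
universe or of a structure. Suppose that $\vec s$ assigns a sequence $s_\alpha$
of letters on $\alpha$ to all sufficiently large successor cardinals
$\alpha<\lambda$. For a letter $x$ on $\lambda$, let $\nxt_\alpha(x)$ be the first
entry $w$ of $s_\alpha$ with $\delta(w)>\delta(x|\alpha)$, if there is one. For
a letter $y$ on $\lambda$, we say that $\vec s$ {\it codes} $(x,y)$ if
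$\nxt_\alpha(x)=y|\alpha$ for all sufficiently large successor cardinals
$\alpha<\lambda$. It {\it stops at} $x$ if $\nxt_\alpha(x)$ is undefined for all
sufficiently large such $\alpha$.

\medskip
Again $x$ determines $y$. A pair coded in this way remains coded when the
$s_\alpha$ are lengthened.

Links do not tell us what to do at a limit position. There we must decide
whether the sequence continues, and if so with which letter. That is the purpose
of the next definition.

\hd{Definition} (Strings and Certificates) A {\it string on} $\gamma$ is a
nonempty sequence $s$ of letters on $\gamma$, with strictly increasing
$\delta$-values, such that at each limit position $\xi$ we have
$s(\xi)=T_\gamma(\M)$ for some certificate $(\M,\vec t\,)$ for $s\res\xi$.

A {\it certificate} for a sequence $s$ of letters on $\gamma$ is a pair
$(\M,\lan s_\beta\mid\beta\in C\ran)$ as follows. $\M$ is a $\gamma$-generated
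structure with no largest cardinal, $C$ is the set of its cardinals
$\ge\gamma$, $\gamma\in C$, and $s_\gamma=s$. For each $\beta\in C$, with
cardinals computed in $\M$:

(a) $s_\beta$ is a string on $\beta$ whose entries belong to $\M$, and
$s_\beta(0)=T_\beta(\M\|\beta)$.

(b) The $\delta$-values of $s_\beta$ have supremum $\beta^+$.

(c) $s_\beta$ codes every link of $s_{\beta^+}$.

(d) If $\beta>\gamma$ is a limit cardinal, then $\vec s\res\beta$ codes every
proper link of $s_\beta$.

The {\it height} of the certificate is that of $\M$.

\medskip
This is a recursion on height, since by (i) the certificates needed in (a) have
their structures in $\M$. Equivalently, a certificate is a member of some set
$Z$ all of whose members satisfy the definition using only certificates from
$Z$. That property of $Z$ is absolute for transitive models of ZF$^-$. So
``certificate'' and ``string'' are $\Sigma_1$ notions, not mentioning $A$, which
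persist upward from such models. By L\'evy reflection, a string in $H_\theta$
has a witness $Z$ in $H_\theta$. Hence:

(iii) If $\theta$ is an uncountable cardinal and $X\prec_1\A\|\theta$, then the
collapse of $X$ takes strings to strings.

Consider a certificate of height $\theta$. By (i) and (b), each $s_\beta$ has
limit length. The {\it tail} $(\M,\vec s\res[\beta,\theta))$ is a certificate for
$s_\beta$. Moreover, for $\beta>\gamma$ the earlier strings supply the following
information, by rules that do not depend on $\M$.

(R1) They determine $\beta$, as the supremum of their $\delta$-values.

(R2) They determine $s_\beta(0)$. At successor cardinals this is by (c). At limit
cardinals $\M\|\beta$ is the union of the earlier $\M_{s_\alpha(0)}$.

(R3) They determine $s_\beta(\xi+1)$ from $s_\beta(\xi)$, by (c) or (d).

The next argument is patterned on the comparison of mice, though nothing is
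iterated.

\hd{Lemma 3} (Uniqueness) A sequence has at most one certificate.

\hd{Proof} Among all counterexamples, choose certificates $(\M,\vec s\,)$ and
$(\M',\vec s\,')$ for the same sequence, on $\gamma$ say, whose pair of heights
$(\theta,\theta')$ is lexicographically least. Then $\theta\le\theta'$. By (b),
the two structures have the same $\gamma^+$. Both are $\gamma$-generated, so by
(i) neither is an element of the other.

We show by induction on $\beta\in C$ that $C,C'$ agree through $\beta$ and that
$s_\beta=s'_\beta$. This is given for $\beta=\gamma$. For larger $\beta$, (R1)
shows that $\beta$ is also the next element of $C'$. The strings
$s_\beta,s'_\beta$ then agree wherever both are defined: at $0$ by (R2), at
successor positions by (R3), and at limit positions by minimality.

Suppose that $s_\beta$ is the shorter, of length $\xi$. The tail of
$(\M,\vec s\,)$ is a certificate for $s_\beta=s'_\beta\res\xi$. As $\xi$ is a
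limit, the entry $s'_\beta(\xi)\in\M'$ comes from a certificate for the same
sequence, whose structure belongs to $\M'$. By minimality these two
certificates coincide. So $\M\in\M'$, which is impossible. Likewise, if
$s'_\beta$ were the shorter we would get $\M'\in\M$. This completes the
induction.

The first entries now show that $\M=\M'\|\theta$. Since $\M\notin\M'$, we have
$\theta=\theta'$, and the certificates are equal. $\dashv$

\hd{Lemma 4} (Decoding) A certificate for $s$ belongs to $L[s]$, the least inner
model containing $s$, and is a certificate there.

\hd{Proof} We use induction on the height $\theta$. Working in $L[s]$, start
with $s_\gamma=s$ and generate the later strings by (R1)--(R3), halting when (R1)
gives $\theta$. Whenever the part $t$ of the current string has limit length,
ask whether $t$ has a certificate $(\mathcal N,\vec t\,)$ of height less than
$\theta$. If so, append $T_\beta(\mathcal N)$. If not, end the current string.

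Each such decision is correct. Any certificate found in $L[s]$ is a true one,
and hence the only one. If $t$ is a proper initial segment of $s_\beta$, its
certificate has height less than $\theta$, and by induction it is found in
$L[t]\subseteq L[s]$. If $t=s_\beta$, its only certificate is the tail, which has
height $\theta$.

So $\vec s\in L[s]$, and the first entries give $\M\in L[s]$. The certificates
required by (a) are certificates in $L[s]$ by induction, and the other clauses
are absolute. $\dashv$

\medskip
Lemmas 3 and 4 are theorems of ZFC. We now work in $\A$. A {\it level} is $0$ or
an infinite cardinal, and $0^+$ means $\omega$. A letter on $0$ is a pair
$w=(\delta(w),\tau_w)\in V_\omega$ consisting of an integer and a function. A
string on $0$ is a finite sequence of these with strictly increasing
$\delta$-values. ``Confirms'' and ``codes'' keep their meanings.

\hd{Definition} (The Conditions) A condition $p\in P$ assigns a pair
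$(p_\beta,p^*_\beta)$ to each level $\beta$, subject to the following.

(P1) $p_\beta$ is a string on $\beta$. For infinite $\beta$ it begins with
$T_\beta(\A\|\beta)$ and has a last entry.

(P2) The {\it restraint} $p^*_\beta$ is a set of fewer than $\beta^+$ links of
$p_{\beta^+}$. The set of $\beta$ with $p^*_\beta\ne\emptyset$ is nonstationary
in every inaccessible cardinal.

(P3) For each limit cardinal $\lambda$, $\lan p_\alpha\mid\alpha<\lambda\ran$
codes the proper links of $p_\lambda$ and stops at its last entry.

(P4) All sufficiently large levels $\beta$ are {\it trivial}: $p_\beta$ has
length $1$ and $p^*_\beta=\emptyset$.

We put $q\le p$ if, at every level, $p_\beta\subseteq q_\beta$,
$p^*_\beta\subseteq q^*_\beta$, and each new entry of $q_\beta$ at a successor
position confirms every member of $p^*_\beta$.

\medskip
We regard $p$ as a set by omitting its trivial infinite levels. Note that
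$p_\beta\in H_{\beta^+}$, since its $\delta$-values increase and the last is below
$\beta^+$. The weakest condition is empty at $0$ and trivial elsewhere. It
satisfies (P3) because $\delta(T_\alpha(\A\|\alpha))=\alpha\le\delta(x|\alpha)$.

\hd{Lemma 5} (Collapsing a Condition) Let $\theta$ be a limit cardinal,
$X\prec\A\|\theta$ with collapsing map $\pi$, and $p\in P\cap X$. Suppose that
$\gamma\subseteq X$ is an infinite cardinal and $\gamma^*$ is the least ordinal
$\ge\gamma$ in $X$. Then $\gamma^*$ is a cardinal and
$\pi(p_{\gamma^*})=p_\gamma$. If $\gamma\notin X$, then $\gamma$ is a limit
cardinal and $p^*_\gamma=\emptyset$.

\hd{Proof} For each level $\beta\le\gamma$ in $X$, the transitive closure of
$p_\beta$ is contained in $X$, so $\pi(p_\beta)=p_\beta$. This settles the case
$\gamma\in X$.

Suppose $\gamma<\gamma^*$. As $X$ contains $\omega$ and is closed under cardinal
successor, $\gamma$ is a limit cardinal. Also $\gamma^*$ is regular, since a
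shorter cofinal sequence in $X$ would have its range in $X\cap\gamma^*=\gamma$.
It is not a successor cardinal, since its predecessor would lie below $\gamma$.
So $\gamma^*$ is inaccessible. Some club witnessing (P2) at $\gamma^*$ belongs
to $X$, and it must contain $\gamma$. Hence $p^*_\gamma=\emptyset$.

By (iii) and elementarity, $\pi(p_{\gamma^*})$ is a string beginning with
$T_\gamma(\A\|\gamma)$, and $\lan p_\alpha\mid\alpha<\gamma\ran$ codes its proper
links and stops at its last entry. The same is true of $p_\gamma$. The two
strings therefore agree wherever both are defined, using Lemma 3 at limit
positions. Neither is shorter, because a sequence cannot both stop at $x$ and
code a pair $(x,y)$. $\dashv$

\medskip
To extend a condition we append the restrictions of a single theory.

\hd{Lemma 6} (Extendibility) Let $\theta$ be a limit cardinal, let
$i,\alpha<\theta$, and let $r,z\in\A\|\theta$ with $r\in P$. Define a function $m$
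by letting $m(0)=(r,z,\alpha)$, and letting $m(\beta)$ be the set of links of
$r_{\beta^+}$ for infinite cardinals $\beta\le\alpha$. For levels
$\beta\in(i,\alpha]$ put
$$X_\beta=\Hull^{\A\|\theta}(\beta,m),\qquad
w_\beta=\Th^{\A\|\theta}(\beta,m),\qquad
q_\beta=r_\beta{}^\frown\lan w_\beta\ran .$$
Let $q^*_\beta=m(\beta)\cap X_\beta$ if $\beta\in X_\beta$, and
$q^*_\beta=\emptyset$ otherwise. At all other levels let $q$ agree with $r$.

Then $q\in P$ and $q\le r$. Moreover $\delta(w_\beta)$ exceeds the
$\delta$-values of $p_\beta$ for every condition $p\in X_\beta$, and it equals
$X_\beta\cap\beta^+$ when $\beta\in X_\beta$.

\hd{Proof} For a condition $p\in X_\beta$, Lemma 5 gives
$p_\beta\in\M_{w_\beta}$. This structure has no largest cardinal, so the last
sentence of the lemma follows from (i) and (ii). Taking $p=r$ shows that
$q_\beta$ is a string.

If $\beta\notin X_\beta$, then $r^*_\beta=\emptyset$ by Lemma 5. If
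$\beta\in X_\beta$, then $r^*_\beta\subseteq X_\beta$, so
$r^*_\beta\subseteq q^*_\beta$. In this case $\tau_{w_\beta}$ is the collapse of
$m(\beta)$, which is a function because the entries of a string are distinct and
nonempty. By (ii), $w_\beta$ confirms every member of $q^*_\beta$. So the
restraints of $r$ are obeyed. Clause (P2) holds because, for inaccessible
$\mu\in(i,\alpha]$, club many $\beta<\mu$ satisfy $X_\beta\cap\mu=\beta$.

Clause (P3) needs checking only at limit cardinals $\lambda\in(i,\alpha]$. Let
$x$ be the last entry of $r_\lambda$. By Lemma 5, $x$ is the collapse of some
$x^*\in X_\lambda$. For all large successor cardinals $\beta<\lambda$ we have
$x^*,\beta\in X_\beta$. Then $x|\beta=x^*|\beta\in X_\beta$, and so
$$\delta(x|\beta)<X_\beta\cap\beta^+=\delta(w_\beta).$$
The strings of $r$ below $\lambda$ stop at $x$. Hence in $q$ we have
$\nxt_\beta(x)=w_\beta=w_\lambda|\beta$ for all large such $\beta$, and the new
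link $(x,w_\lambda)$ is coded. The strings of $q$ below $\lambda$ stop at
$w_\lambda$, since $w_\lambda|\beta$ is the last entry of $q_\beta$. $\dashv$

\hd{Lemma 7} (Predensity Reduction) Let $\kappa$ be an infinite cardinal,
$\lan D_k\mid k<\kappa\ran$ a definable sequence of dense classes, and $p\in P$.
There are $q\le p$ and a set $d$ of size at most $\kappa$ such that each
$d\cap D_k$ is predense below $q$.

\hd{Proof} Fix a map $i\mapsto(k_i,u_i)$ on $\kappa$ which sends
$[\beta,\beta^+)$ onto $\beta^+\times H_{\beta^+}$ for every level
$\beta<\kappa$. Let $z$ be a tuple listing this map, $\kappa$, $p$ and the
parameters defining the $D_k$. Choose $n\ge2$ so that $P$, its ordering and the
relation $r\in D_k$ are $\Sigma_n$ in $z$. The limit cardinals $\theta$ with
$z\in\A\|\theta\prec_n\A$ form a closed unbounded class $E$, which is $\Pi_n$ in
$z$. Let $\theta_i$ be its $i$-th element, and put $\A_i=\A\|\theta_i$.

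We define a descending sequence $\lan p^i\mid i\le\kappa\ran$, with $p^0=p$ and
with $p^i$ trivial above $\theta_i$. Given $p^i$, let $r^i$ be the least
$r\le p^i$ such that
$$r\in D_{k_i}\quad\text{and}\quad\lan r_\beta\mid\beta\le i\ran=u_i ,$$
where $\beta$ ranges over levels. If there is no such $r$, let $r^i=p^i$. By
elementarity $r^i\in\A_{i+1}$. Let $\tilde r^i$ agree with $p^i$ at levels
$\le i$ and with $r^i$ above $i$. This is a condition extending $p^i$, because
(P3) concerns only final segments. Obtain $p^{i+1}\in\A_{i+1}$ by applying
Lemma 6 to $\tilde r^i$, $z$ and $i$, with $\alpha=\theta_i$ and
$\theta=\theta_{i+1}$.

At a limit stage $j$, take the unions of the strings and of the restraints at
each level. Where the union at level $\gamma$ has limit length, append
$T_\gamma(\M)$, where $\M$ is the structure of its certificate. Call the result
$p^j$. Note that level $\gamma$ never changes after $p^\gamma$ is defined.

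To justify the limit stage $j$, define for infinite cardinals $\gamma\le\theta_j$
$$H(\gamma)=\bigcup\{\Hull^{\A_{i+1}}(\gamma,z)\mid i<\min(j,\gamma)\},$$
and let $\overline H(\gamma)$ be its transitive collapse.

\hd{Claim} $p^j$ is well defined and is a condition extending each $p^i$, $i<j$.
For each infinite cardinal $\gamma\le\theta_j$, the last entry of $p^j_\gamma$ is
$T_\gamma(\overline H(\gamma))$.

\hd{Proof of Claim} We use induction on $j$. For $i<j$, the structure $\A_{i+1}$
computes $E\cap\theta_{i+1}$ and the construction through $p^i$ correctly. (At
earlier limit stages this is because certificates are $\Sigma_1$ and unique.) So
for $l\le i$ it defines $p^l$ and $\lan\theta_{l'}\mid l'\le l\ran$ from $l$ and
$z$. The hulls forming $H(\gamma)$ therefore increase with $i$. It follows that
$\gamma\subseteq H(\gamma)\prec_n\A$, and that $p^i,\A_{i+1}\in H(\gamma)$ for
$i<\min(j,\gamma)$.

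For these $i$, $H(\gamma)$ also defines $\theta_{i+1}$ from $i$ and $z$, since it
contains the enumeration of $E$ up to that point and is correct about
membership in $E$. As satisfaction in $\A_{i+1}$ is absolute,
\begin{equation}
H(\beta)\subseteq\Hull^{H(\gamma)}(\beta,z)\qquad
\text{for infinite cardinals }\beta\le\gamma. \tag{$*$}
\end{equation}
In particular, $\overline H(\gamma)$ is $\gamma$-generated.

We first verify (P1) and identify the last entries. For $\gamma<j$, apply the
Claim at stage $\gamma$. The levels $\ge\theta_j$ are trivial, and
$H(\theta_j)=\A_j$. So suppose $j\le\gamma<\theta_j$. The string at $\gamma$ is
lengthened at all large stages below $j$, so the union has limit length. Write
$H=H(\gamma)$ and let $\pi$ be its collapsing map. For cardinals
$\beta\ge\gamma$ in $H$ put
$$s_{\pi(\beta)}=\bigcup_{i<j}\pi(p^i_\beta).$$
Since $\A_{i+1}\in H$, we have $H\cap\A_{i+1}\prec\A_{i+1}$. Lemma 5, applied to
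these submodels for large $i$, shows that $\gamma$ is a cardinal of
$\overline H(\gamma)$ and that $s_\gamma=\bigcup_{i<j}p^i_\gamma$. We check that
$(\overline H(\gamma),\vec s\,)$ is a certificate for this union.

Clauses (a) and (d) follow from (P1) and (P3) for the $p^i$, by (iii) and
elementarity. For (b) and (c), fix a cardinal $\beta\ge\gamma$ in $H$ and any
$a\in H$. For all large $i<j$ we have $i<\beta\le\theta_i$ and
$$\beta,a\in\Hull^{\A_{i+1}}(\gamma,z)\subseteq X_\beta ,$$
where $X_\beta$ is the hull used to define $p^{i+1}$. If $a$ is an ordinal below
$\beta^+$, the last $\delta$-value of $p^{i+1}_\beta$ therefore exceeds $a$.
Applying $\pi$ gives (b). If $a$ is a link of some $p^l_{\beta^+}$, $l<j$, then
for large $i$ it belongs to the restraint of $p^{i+1}$ at $\beta$. So in each
later $p^{i'}_\beta$, $i'<j$, all entries at successor positions beyond
$p^{i+1}_\beta$ confirm $a$. Applying $\pi$ shows that $s_{\pi(\beta)}$ codes
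$\pi(a)$. Every link of $s_{\pi(\beta^+)}$ is such a $\pi(a)$, so (c) holds.

Thus the entry appended at $\gamma$ is $T_\gamma(\overline H(\gamma))$. Its
$\delta$-value is the $\gamma^+$ of $\overline H(\gamma)$, which exceeds the
earlier ones. Hence $p^j_\gamma$ is a string.

For (P2), the restraint at an infinite level $\beta$ is the union of those of
the $p^i$ with $i<\min(j,\beta)$. So it has size at most $\beta$. Below any
inaccessible, the infinite levels with nonempty restraint lie in a diagonal union
of nonstationary sets.

The appended entries occupy limit positions. They therefore create no links and
need not confirm anything. It remains only to check the stopping requirement of
(P3) at a limit cardinal $\lambda\le\theta_j$. The last entry of $p^j_\lambda$ is
$x=\Th^{\overline H(\lambda)}(\lambda,z')$, where $z'$ generates
$\overline H(\lambda)$ over $\lambda$. For all large successor cardinals
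$\alpha<\lambda$, the hull $Y=\Hull^{\overline H(\lambda)}(\alpha,z')$ contains
the image of $z$. By $(*)$ it then includes the image of $H(\alpha)$. The collapse
of $H(\lambda)$ fixes the ordinals below $\lambda$, and
$\alpha,\alpha^+\in H(\alpha)$. So (ii) gives
$$\delta(x|\alpha)=Y\cap\alpha^+\ \ge\ H(\alpha)\cap\alpha^+
=\delta\bigl(T_\alpha(\overline H(\alpha))\bigr).$$
The right side is the last $\delta$-value of $p^j_\alpha$. Thus $\nxt_\alpha(x)$
is undefined, and the Claim is proved.

\medskip
Let $q=p^\kappa$ and $d=\{r^i\mid i<\kappa\}$. Given $k<\kappa$ and $q'\le q$,
choose $r\le q'$ in $D_k$. Take a level $\beta<\kappa$ with $k<\beta^+$, and
$i\in[\beta,\beta^+)$ with $k_i=k$ and $u_i=\lan r_\alpha\mid\alpha\le\beta\ran$.
Then $r$ was a candidate at stage $i$. So $r^i\in D_k$, and $r^i$ has the same
strings as $r$ at levels $\le i$. Above $i$ it agrees with $\tilde r^i$, which $r$
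extends. Adding the restraints of $r^i$ to those of $r$ therefore gives a common
extension of $r$ and $r^i$. $\dashv$

\hd{Proof of Theorem 2} By Lemma 7, $P$ is pretame, so a generic extension
satisfies ZFC$^-$ with predicates for $A$ and $G$. Apply Lemma 7 to the classes
deciding the values of a function from $\kappa$ into $\ORD$. Its range is then
covered by a ground model set of size at most $\kappa$. Hence cofinalities and
cardinals are preserved.

Let $G_\beta=\bigcup\{p_\beta\mid p\in G\}$. The string $p_0$ can always be
lengthened: for all large integers $l$, the set
$\tau=\{(x|l,y|l)\mid(x,y)\in p^*_0\}$ is a function, and we may append
$(l,\tau)$. For infinite $\beta$ and $\xi<\beta^+$, Lemma 6 with $i=0$,
$\alpha=\beta$ and $z=\xi$ produces a $\delta$-value above $\xi$. So at every
level the $\delta$-values of $G_\beta$ are cofinal in $\beta^+$. Any one link of
$p_{\beta^+}$ can be added to $p^*_\beta$, so $G_\beta$ codes all links of
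$G_{\beta^+}$. For limit $\lambda$, (P3) shows that
$\lan G_\alpha\mid\alpha<\lambda\ran$ codes all proper links of $G_\lambda$.

Identify $G_0\subseteq V_\omega$ with a real $R$. There is a proper class of
cardinals, so G\"odel's condensation argument gives Power Set in $L[R]$. Thus
$L[R]\models$ ZFC. In $L[R]$, run the procedure of Lemma 4 starting from $G_0$,
with no bound on heights. Suppose it has produced a proper initial segment $t$ of
$G_\beta$ of limit length. Then $t$ has a certificate in $L[A]$. By Lemma 4 this is
a certificate in $L[t]\subseteq L[R]$, and by Lemma 3 it is the only one in
$L[R]$. On the other hand, $G_\beta$ has no certificate, because its structure
would have size $\beta$ and height above $\beta^+$. The procedure therefore yields
exactly the $G_\beta$. Their first entries define $A$ in $L[R]$.

Finally, $p\in G$ if and only if, at every level, $p_\beta\subseteq G_\beta$ and
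all entries of $G_\beta$ at successor positions beyond $p_\beta$ confirm every
member of $p^*_\beta$. The forward direction is clear. Conversely, suppose that
$p$ has this property and $p\notin G$. Choose $q\in G$ incompatible with $p$. Use
Lemma 6 with $i=0$, $z=p$ and $\alpha$ large, and lengthen the string at $0$. By
density we may thus assume that the $\delta$-values of $q$ reach those of $p$ at
every level. Then $p_\beta\subseteq q_\beta$ for all $\beta$. Adding the
restraints of $p$ to those of $q$ gives a common extension, a contradiction.

So $G$ is also definable in $L[R]$ from $R$. Hence $L[A][G]=L[R]$, and the
extension satisfies ZFC. This proves Theorem 2, and with it the Coding Theorem.
$\dashv$

\bigskip
\begin{center}{\bf References}\end{center}
\parindent=0pt \parskip=5pt

Beller-Jensen-Welch [82] {\it Coding the Universe}, London Mathematical Society
Lecture Note Series 47, Cambridge University Press.

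Easton [70] Powers of Regular Cardinals, Annals of Mathematical Logic, vol.~1,
pages 139--178.

Friedman [94] A Simpler Proof of Jensen's Coding Theorem, Annals of Pure and
Applied Logic, vol.~70, pages 1--16; arXiv:math/9211204.

Friedman [97] Coding without Fine Structure, Journal of Symbolic Logic,
vol.~62; arXiv:math/9509208.

Friedman [00] {\it Fine Structure and Class Forcing}, de Gruyter.

Holy-Krapf-Schlicht [18] Characterizations of Pretameness and the Ord-cc, Annals
of Pure and Applied Logic, vol.~169; arXiv:1710.10825.

Jensen-Solovay [70] Some Applications of Almost Disjoint Sets, in {\it
Mathematical Logic and Foundations of Set Theory}, North-Holland, pages 84--104.

Shelah-Stanley [95] A Combinatorial Forcing for Coding the Universe by a Real
when There Are No Sharps, Journal of Symbolic Logic, vol.~60;
arXiv:math/9311204.

\end{document}
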